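\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cop}{\mbox{\rm Copeland$^{\alpha}$}}
\newcommand{\score}{\mathit{score}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\NW}{\mathrm{NW}}

\title{Possible and Necessary Winners with Few Voters:\\
A Complete Classification for Copeland Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
When votes are only partially known, a candidate is a possible winner if
some completion of the votes makes that candidate win, and is a necessary
winner if every completion does. Xia and Conitzer showed that both
properties are hard to decide in Copeland elections with an unbounded
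number of voters. We settle the case of a bounded number of voters. For
every tie value $\alpha$, every fixed number of voters, and every bound on
how many of their votes are incomplete, we determine the complexity of
both problems. The possible-winner problem is NP-complete for three or
more voters even if only one vote is incomplete, and for $\alpha<1$ it is
NP-complete for two voters. The necessary-winner problem is in P for up to
three voters and is coNP-complete for five or more. For four voters it is
coNP-complete for every tie value other than $2/3$, where it is in P. We
also prove that the possible-winner problem is NP-complete for Borda
elections with two voters and for maximin elections with twelve voters.
\end{abstract}

\section{Introduction}

A group often wants to know what it can conclude about an election before
all preferences have been collected. Konczak and Lang~\cite{KL} model this
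situation by letting each vote be a partial order. A candidate who wins in
at least one completion of the votes is a \emph{possible winner}, and a
candidate who wins in all completions is a \emph{necessary winner}. The
first notion tells us who is still in the race, and the second tells us
when we may stop asking questions.

Xia and Conitzer~\cite{XC} proved that recognizing possible winners is
NP-complete for many election systems, among them Borda, maximin, and
Copeland. They also showed that necessary winners can be recognized in
polynomial time for Borda and maximin, whereas for Copeland this problem
is coNP-complete. Dey and Misra~\cite{DM} later studied how few
undetermined pairs per vote suffice for hardness of the possible-winner
problem. In these reductions the number of voters grows with the input.

Incomplete votes are particularly natural in the opposite situation, where
a small panel faces a long list of candidates. Betzler, Hemmann, and
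Niedermeier~\cite{BHN} therefore considered the number of voters as a
parameter. They proved that the possible-winner problem is NP-complete for
$k$-approval with two voters (when $k$ is part of the input) and for Borda
with six voters. The manipulation result of Betzler, Niedermeier, and
Woeginger~\cite{BNW} lowers the latter number to five. The corresponding
question for Copeland elections was left open (see also the
survey~\cite{BBCN}), and to our knowledge it has remained open, as have the
questions for necessary Copeland winners and for possible maximin winners.
Hardness for a constant number of voters has meanwhile been established
for other tasks, including candidate control~\cite{CFNT} and winner
determination under several intractable rules~\cite{Bac,Pet}.

We answer these questions. We treat the whole family \cop{} of Faliszewski
et al.~\cite{FHHR}, in which a tied head-to-head contest is worth $\alpha$
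points, and we locate the boundary between easy and hard cases exactly
(Theorem~\ref{thm:main}). The two problems behave quite differently. A
single incomplete vote among three makes possible winners hard to
recognize. Necessary winners are easy to recognize whenever there is only
one incomplete vote or there are only three voters, because the task then
reduces to minimizing a submodular function. With four voters this
reduction applies to just one tie value, $\alpha=2/3$, and every other
value gives a coNP-complete problem. Our treatment of two-voter elections
also lowers the number of voters needed for Borda to two, which is optimal
unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries}\label{sec:prelim}

An election consists of a finite set $C$ of candidates and a list of $n$
votes, each a strict linear order over $C$. We write votes from best to
worst. A set appearing in a vote stands for its members in some fixed
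order, unless we say otherwise. For distinct candidates $c$ and $d$, let
$N(d,c)$ be the number of votes that rank $d$ above $c$.

\begin{definition}[see \cite{FHHR}]
Fix a rational $\alpha$ with $0\le\alpha\le1$. For $0\le i\le n$, let
$h(i)=1$ if $i<n/2$, let $h(i)=\alpha$ if $i=n/2$, and let $h(i)=0$ if
$i>n/2$. The \cop{} score of $c$ is
$\score(c)=\sum_{d\ne c}h(N(d,c))$. The candidates of highest score win.
\end{definition}

The Borda winners are the candidates $c$ that minimize
$\sum_{d\neq c}N(d,c)$. The maximin winners are those that minimize
$\max_{d\ne c}N(d,c)$.

A \emph{partial vote} is a strict partial order $\succ$ over $C$. It is
\emph{incomplete} if it is not linear. We specify a partial vote by giving
comparisons whose transitive closure it is. A \emph{completion} of a list
of partial votes replaces each of them by a linear extension. For an
election system and fixed integers $1\le j\le n$, we study the following
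problems.

\begin{description}
\item[Name:] $\PW(n,j)$ and $\NW(n,j)$.
\item[Given:] A candidate set $C$, a candidate $p\in C$, and $n$ partial
votes over $C$, at most $j$ of which are incomplete.
\item[Question ($\PW$):] Is $p$ a winner in some completion?
\item[Question ($\NW$):] Is $p$ a winner in every completion?
\end{description}

This is the \emph{nonunique-winner model}. In the \emph{unique-winner
model} we replace ``a winner'' by ``the only winner.'' To handle both at
once, we put $\tau=0$ in the former model and $\tau=1$ in the latter. For
all our systems, $\PW(n,j)$ is in NP and $\NW(n,j)$ is in coNP, so our
completeness proofs only address hardness.

We say that $d$ \emph{dominates} $c$ if every vote ranks $d$ above $c$.

\begin{observation}\label{obs:basic}
(a)~If $d$ dominates $c$, then $\score(d)>\score(c)$.
(b)~Adding a linear order and its reverse to an election changes neither
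the \cop{} winners nor the maximin winners.
\end{observation}

For (a), note that $d$ does at least as well as $c$ against each third
candidate, and that $d$ defeats $c$. For (b), note that all margins
$N(d,c)-N(c,d)$ stay the same.

We reduce from three NP-complete problems~\cite{GJ}: CNF satisfiability,
the clique problem (does a graph have $k$ pairwise adjacent vertices?), and
the maximum cut problem (does a graph have a cut with at least $k$ edges?).

We also use two known algorithms. First, given unit-length jobs with
precedence constraints, release times, and deadlines, one can decide in
polynomial time whether they can be scheduled on one machine~\cite{GJST}.
Second, call a subset of a partial order \emph{upward closed} if it
contains everything that is above one of its members. A rational function
$f$ on these subsets is \emph{supermodular} if
$f(S\cup T)+f(S\cap T)\ge f(S)+f(T)$ always holds. Given the partial order
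and a polynomial-time procedure that evaluates a supermodular $f$, one can
maximize $f$ in polynomial time. This is submodular function minimization
over a ring family~\cite{GLS,Sch}.

\section{Copeland Elections}

\subsection{Overview of Results}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
For each rational $\alpha\in[0,1]$ and all fixed $1\le j\le n$, the
complexity of $\PW(n,j)$ and $\NW(n,j)$ for \cop{} is as given in
Table~\ref{tab:main}. This holds in both winner models.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Possible winner}
 & \multicolumn{2}{c|}{Necessary winner}\\
\cline{2-5}
Voters & $j=1$ & $j\ge2$ & $j=1$ & $j\ge2$\\
\hline
$n=1$ & P & -- & P & --\\
\hline
$n=2$ & P & \begin{tabular}{c}NP-c if $\alpha<1$\\ P if $\alpha=1$\end{tabular} & P & P\\
\hline
$n=3$ & NP-c & NP-c & P & P\\
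\hline
$n=4$ & NP-c & NP-c & P & \begin{tabular}{c}coNP-c if $\alpha\ne2/3$\\ P if $\alpha=2/3$\end{tabular}\\
\hline
$n\ge5$ & NP-c & NP-c & P & coNP-c\\
\hline
\end{tabular}
\caption{\label{tab:main}Copeland$^\alpha$ elections with $n$ votes, at most
$j$ of them incomplete. The suffix ``-c'' stands for ``-complete.''}
\end{table}

With two voters, Copeland$^{1/2}$ and Borda have the same winners, since
then $h(i)=1-i/2$. Thus we obtain the following consequence.

\begin{corollary}
For Borda elections, $\PW(2,2)$ is NP-complete in both winner models.
\end{corollary}

Section~\ref{sec:pw} proves the possible-winner entries of the table and
Section~\ref{sec:nw} proves the necessary-winner entries. Every result
below holds in both winner models.

In both sections we need to keep auxiliary candidates from winning.
Faliszewski et al.~\cite{FHHR} do this in their control reductions by adding
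a large set of padding candidates who take points from one another. We use
a version of that idea that needs no additional voters. Let $n\ge3$, and
let $Z$ be the disjoint union of sets $Z_1,\dots,Z_n$ of size $M$ each. We
say that $Z$ is \emph{rotated} if the $i$th vote orders it as
$Z_i>Z_{i+1}>\dots>Z_{i-1}$, with indices taken modulo $n$.

\begin{lemma}\label{lem:pad}
Let the candidates of an election with $n\ge3$ votes be partitioned into
sets $K$, $I$, and $Z$, where $Z$ is rotated. Suppose that, against each
member of $Z$, each member of $K$ earns one point and each member of $I$
earns at most $\rho$ points, where $0\le\rho<1$. If
$M>|K\cup I|/(1-\rho)$, then each member of $K$ has a higher score than
each candidate outside $K$.
\end{lemma}

\begin{proof}
Members of $K$ score at least $nM$. Members of $I$ score at most
$\rho nM+|K\cup I|<nM$. All votes but the $i$th rank $Z_{i-1}$ above $Z_i$,
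and $n-1>n/2$. So a member of $Z_i$ earns nothing against $Z_{i-1}$ and
scores at most $(n-1)M+|K\cup I|<nM$.
\end{proof}

We always take the least admissible $M$. Since $\rho$ will be $0$ or the
constant $\alpha$, the set $Z$ has polynomial size.

\subsection{Possible Winners}\label{sec:pw}

We begin with three or more voters. The incomplete vote in the next proof
places each edge of a graph after its endpoints, a device familiar from
clique reductions in scheduling theory (see~\cite{GJ}).

\begin{theorem}\label{thm:pw3}
For each rational $\alpha\in[0,1]$ and each $n\ge3$, $\PW(n,1)$ is
NP-complete for \cop.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:basic}(b), it suffices to treat $n=3$ and $n=4$.
Put $\sigma=1$ if $n=3$ and $\sigma=0$ if $n=4$. Let a graph $G=(U,E)$ and
an integer $k$ with $3\le k\le|U|$ form an instance of the clique problem.
Take new sets $X$ and $Y$ with
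\[
|X|=\tbinom k2-\tau-\sigma,\qquad |Y|=k+\tau-\sigma .
\]
The candidates are $K=\{p,q,r\}$, the set $I=U\cup E\cup X\cup Y$, and a
rotated set $Z$. Let $\Pi$ be the partial order on $U\cup E\cup\{p,q\}$ in
which $q\succ p$, and $u\succ e$ whenever $u$ is an endpoint of $e$. The
first three votes are
\begin{align*}
v_1&:\ r>U>p>E>q>Z>X>Y,\\
v_2&:\ q>X>p>Y>r>Z>U>E,\\
v_3&:\ Z>X>Y>\Pi>r.
\end{align*}
If $n=4$, the fourth vote is $r>p>q>Z>I$ when $\alpha<1$, and it is
$Z>I>r>p>q$ when $\alpha=1$. Only $v_3$ is incomplete.

Consider any completion. Each member of $I$ is above $Z$ in exactly one
vote and so loses to all of $Z$. Each member of $K$ defeats all of $Z$,
except when $n=4$ and $\alpha=1$, where these contests are ties worth one
point. By Lemma~\ref{lem:pad}, we only need to compare $p$ with $q$ and $r$.

For $c\in K$, let $\ell(c)$ count the members of $I$ that are above $c$ in
two of $v_1,v_2,v_3$. No member of $I$ is above $c$ in all three. Against
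$I$, candidate $c$ therefore earns $|I|-\lambda\ell(c)$ points, where
$\lambda=1-\alpha$ if $n=4$ and $\alpha<1$, and $\lambda=1$ otherwise. In
the completion of $v_3$, let $a_p$ and $a_q$ be the numbers of vertices
above $p$ and above $q$, and let $e_q$ be the number of edges above $q$.
Then
\[
\ell(r)=|X|+|Y|,\qquad \ell(p)=|X|+a_p,\qquad \ell(q)=a_q+e_q .
\]
In the contests within $K$, the candidates $q,p,r$ earn $2,1,0$ points,
respectively, if $n=3$. If $n=4$, all these contests are ties. Hence $p$
wins if and only if $\ell(r)-\ell(p)+\sigma\ge\tau$ and
$\ell(q)-\ell(p)-\sigma\ge\tau$, that is, if and only if
\begin{equation}\label{eq:clique}
a_p\le k\qquad\text{and}\qquad e_q+a_q-a_p\ge\tbinom k2 .
\end{equation}

Suppose $G$ has a $k$-clique. Extend $\Pi$ by listing the clique's
vertices, the clique's edges, $q$, $p$, the other vertices, and the other
edges. This satisfies~\eqref{eq:clique}. Conversely,
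suppose~\eqref{eq:clique} holds. As $q\succ p$, we have $a_q\le a_p\le k$,
and so $e_q\ge\binom k2$. All endpoints of the edges above $q$ are above
$q$. Thus at most $k$ vertices span at least $\binom k2$ edges, and they
form a $k$-clique.
\end{proof}

Rotation is not available with two voters, but these elections have a
simple structure of their own. Let $w(c)$ be the number of candidates that
$c$ dominates.

\begin{lemma}\label{lem:two}
In a two-voter election, the \cop{} winners for each $\alpha<1$ are
exactly the candidates that maximize $w$, and these are the Borda winners.
The Copeland$^1$ winners are exactly the undominated candidates.
\end{lemma}

\begin{proof}
If $l(c)$ candidates dominate $c$, then
$\score(c)=\alpha(|C|-1)+(1-\alpha)w(c)-\alpha l(c)$. By
Observation~\ref{obs:basic}(a), every winner has $l(c)=0$. This gives the
claim for $\alpha=1$. For $\alpha<1$, the winners are the undominated
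candidates of largest $w$, a set that does not depend on $\alpha$. Taking
$\alpha=0$ and $\alpha=1/2$ gives the two descriptions.
\end{proof}

\begin{theorem}\label{thm:pweasy}
For \cop, the problems $\PW(1,1)$ and $\PW(2,1)$ are in P for each
rational $\alpha\in[0,1]$, and $\PW(2,2)$ is in P for $\alpha=1$.
\end{theorem}

\begin{proof}
With one voter, $p$ can win if and only if no candidate is required to be
above $p$. For two voters and $\alpha=1$, complete each vote so that only
the candidates required to be above $p$ are above $p$. If $p$ is
undominated in some completion, then $p$ is undominated in this one. Also,
$p$ is the only undominated candidate exactly if $p$ is first in both
votes. So in both models it suffices to test this completion.

Now let $\alpha<1$, let the first of two votes be complete, and let
$\pos(c)$ be the position of $c$ in it. Try each position $i$ for $p$ in
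the second vote. By Lemma~\ref{lem:two}, $p$ wins if and only if each
$c\ne p$ has position at least $i+\pos(p)-\pos(c)+\tau$ in that vote. View
the candidates as unit-length jobs to be placed in slots $1,\dots,|C|$,
with $p$ in slot $i$, these lower bounds as release times, and the partial
vote as precedence constraints. Feasibility can be decided in polynomial
time~\cite{GJST}.
\end{proof}

Two incomplete votes can express a running total that must stay below a
threshold, much as in the problem of sequencing to minimize maximum
cumulative cost (see~\cite{GJ}). We give a direct reduction.

\begin{theorem}\label{thm:pw2}
For each rational $\alpha\in[0,1)$, $\PW(2,2)$ is NP-complete for \cop.
\end{theorem}

\begin{proof}
Let $G=(U,E)$ and $k$, with $1\le k\le|U|$, form an instance of the clique
problem. Replacing each vertex by two adjacent twins doubles the clique
number. So, after doubling $k$ too, we may assume that both $k$ and the
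clique number of $G$ are even. Put $d=2k-1$. Obtain $G'=(U',E')$ by adding
$d|U|$ \emph{new} vertices, each adjacent to all of $U$ and to nothing
else. A clique of $G'$ has at most one new vertex. By parity, $G'$ thus has
a $k$-clique if and only if $G$ does. Let
\[
b=d(k+1)-k(k-1),\qquad T=b+2|E'| .
\]

The candidates are $p$, a set $D$ of size $T+\tau$, the vertices in $U'$, a
set $B_u$ of size $d$ for each $u\in U'$, and a set $F$ containing two
copies of each edge in $E'$. Let $B=\bigcup_uB_u$. The two partial votes are
\begin{align*}
v_1&:\ p\succ D\succ(U'\cup F)\succ B,\\
v_2&:\ (U'\cup B)\succ F\succ p\succ D.
\end{align*}
Here the displayed sets are internally unordered, with two exceptions: in
$v_1$ each edge copy is below both of its endpoints, and in $v_2$ each
vertex $u$ is above all of $B_u$. Every completion has $w(p)=T+\tau$. By
Lemma~\ref{lem:two}, $p$ wins if and only if $w(c)\le T$ for all $c\ne p$.

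Suppose $p$ wins some completion. Let $u_1,\dots,u_{k+1}$ be the first
$k+1$ vertices in $v_1$, let $e$ be the number of edges among
$u_1,\dots,u_k$, and let $u$ be the one of the $k+1$ vertices that is
highest in $v_2$. Then $u$ dominates $B_{u_1},\dots,B_{u_{k+1}}$. It also
dominates both copies of each edge that has an endpoint outside
$\{u_1,\dots,u_k\}$. Therefore
\[
d(k+1)+2(|E'|-e)\le w(u)\le T .
\]
It follows that $2e\ge k(k-1)$. So $G'$, and hence $G$, has a $k$-clique.

For the converse, suppose $G$ has a $k$-clique. List $U'$ as
$u_1,\dots,u_s$, starting with the clique, continuing with the new
vertices, and ending with the rest. In $v_1$, rank the vertices in this
order, and put each edge copy after its later endpoint and before the next
vertex. In $v_2$, use the order $u_s>B_{u_s}>\dots>u_1>B_{u_1}$. Complete
the votes so that each of $B$, $F$, and $D$ is ordered oppositely in the two
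votes. Then $w(c)=0$ for all $c\in B\cup F\cup D$. If $e_i$ is the number
of edges among $u_1,\dots,u_i$, then
\[
w(u_i)=2|E'|+\varphi(i),\qquad\text{where }\varphi(i)=di-2e_{i-1}.
\]
The increment $\varphi(i+1)-\varphi(i)$ is $d$ minus twice the number of
neighbors of $u_i$ that precede it. It is positive for $i\le k$, and
$\varphi(k+1)=b$. It equals $-1$ for each of the $d|U|$ new vertices. After
these, fewer than $|U|$ increments remain, each at most $d$. Thus
$\varphi(i)\le b$ and $w(u_i)\le T$ for all $i$, so $p$ wins.
\end{proof}

\subsection{Necessary Winners}\label{sec:nw}

Fix a rival $q\ne p$ and write $\Delta=\score(q)-\score(p)$. Candidate $p$
fails to be a necessary winner exactly if some rival and some completion
have $\Delta>0$ (in the unique-winner model, $\Delta\ge0$). Our first step
restricts the completions to be considered. It follows the approach that
Xia and Conitzer~\cite{XC} use for scoring rules: raise $q$, lower $p$, and
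keep the two close together when $p$ has to be above $q$.

Consider a partial vote $\succ$. If $p\not\succ q$, we call an extension
\emph{normal} if it has the form
\[
\{x: x\succ q\}>q>\cdots>p>\{x: p\succ x\}.
\]
If $p\succ q$, we classify the candidates $x\notin\{p,q\}$ as follows. Let
$A$ consist of those with $x\succ q$ and $p\not\succ x$, and let $B$ consist
of those with $p\succ x\succ q$. Call $x$ \emph{free} in this vote if
$x\not\succ q$ and $p\not\succ x$. An extension is \emph{normal} if it has
the form
\[
(A\cup S)>p>B>q>\cdots,
\]
where $S$ is an upward closed subset of the free candidates. We call the
members of $S$ \emph{raised}. In both displays the order within each
segment is any order consistent with $\succ$. No candidate is free in a
vote with $p\not\succ q$, and none is free in a complete vote.

\begin{lemma}\label{lem:normal}
Normal extensions exist, and when $p\succ q$ they exist for each upward
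closed set $S$ of free candidates. The maximum of $\Delta$ is attained by a
completion in which all extensions are normal.
\end{lemma}

\begin{proof}
If $p\not\succ q$, then $\{q\}\cup\{x:x\succ q\}$ is upward closed,
$\{p\}\cup\{x:p\succ x\}$ is downward closed, and the two sets are
disjoint. So a normal extension exists. Let $p\succ q$, and let
$y\succ x$ for some $x\in A\cup S$. As $p\not\succ x$, we have $y\ne p$ and
$p\not\succ y$. Hence $y\in A$ or $y$ is free. In the second case
$x\notin A$, so $x\in S$ and thus $y\in S$. This shows that $A\cup S$ is
upward closed. All predecessors of $p$ lie in $A$, and all predecessors of
members of $B\cup\{q\}$ lie in $A\cup\{p\}\cup B$. So the displayed extension
exists.

The value $\Delta$ cannot decrease if, in one vote, the set of candidates
above $p$ grows and the set above $q$ shrinks. If $p\not\succ q$, a normal
extension makes the first set as large and the second as small as
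possible. If $p\succ q$, take any extension and let $S$ be the set of free
candidates that it ranks above $p$. Then $S$ is upward closed among the
free candidates. The set above $p$ is contained in $A\cup S$, and the set
above $q$ contains $A\cup S\cup\{p\}\cup B$. Hence the normal extension for
$S$ is at least as good.
\end{proof}

\begin{theorem}\label{thm:nweasy}
For \cop, $\NW(n,j)$ is in P if $j=1$, if $n\le3$, or if $n=4$ and
$\alpha=2/3$.
\end{theorem}

\begin{proof}
If there is an $x\ne p$ such that no vote requires $p\succ x$, then $x$
dominates $p$ in some completion, and we reject by
Observation~\ref{obs:basic}(a). So assume that each $x\ne p$ is required to
be below $p$ in at least one vote. We show how to maximize $\Delta$ for a
given rival $q$.

Let $x\notin\{p,q\}$ be free in $f_x$ votes. In each of the other votes,
its position relative to $p$ and $q$ is the same in all normal extensions.
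Say that it is above $p$ in $a_x$ and above $q$ in $b_x$ of these other
votes. Then $b_x+f_x\le n$, and our assumption gives
\begin{equation}\label{eq:undom}
a_x+f_x\le n-1 .
\end{equation}
The contest between $p$ and $q$ has the same result in all normal
completions. So, if $x$ is raised in $t_x$ votes, then
\[
\Delta=\text{constant}+\sum_{x\notin\{p,q\}}g_x(t_x),
\qquad g_x(t)=h(b_x+t)-h(a_x+t).
\]

We claim that each $g_x$ is convex on $\{0,\dots,f_x\}$. This is trivial if
$f_x\le1$, which covers $j=1$ and, by~\eqref{eq:undom}, also $n\le2$.
Otherwise let $\delta(i)=h(i+2)-2h(i+1)+h(i)$. For $0\le t\le f_x-2$, the
second difference of $g_x$ at $t$ is $\delta(b_x+t)-\delta(a_x+t)$, and
$a_x+t\le n-3$ by~\eqref{eq:undom}. For $n=3$ we have
$(\delta(0),\delta(1))=(-1,1)$. For $n=4$ we have
\[
(\delta(0),\delta(1),\delta(2))=(\alpha-1,\ 1-2\alpha,\ \alpha),
\]
which is $(-\frac13,-\frac13,\frac23)$ at $\alpha=2/3$. In both cases
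$\delta$ takes its minimum value at every argument up to $n-3$. This proves
the claim.

Take the disjoint union, over all votes, of the partial orders on the free
candidates. A choice of raised sets is precisely an upward closed subset of
this union, and $t_x$ is the size of its intersection with the set of
copies of $x$. A convex function of such an intersection size is
supermodular, and sums of supermodular functions are supermodular. We can
therefore maximize $\Delta$ in polynomial time~\cite{GLS,Sch}. By
Lemma~\ref{lem:normal}, doing so for each rival decides the problem.
\end{proof}

In all remaining cases, both strictly convex and strictly concave terms
$g_x$ can occur. The next proof combines them to count the edges of a cut.

\begin{theorem}\label{thm:nwhard}
For \cop, $\NW(n,2)$ is coNP-complete if $n\ge5$, or if $n=4$ and
$\alpha\ne2/3$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:basic}(b), it suffices to treat the three cases
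listed below. For $t\in\{0,1,2\}$, let $g(t)=h(t)-h(t+1)$, and let
$\kappa=g(2)-2g(1)$.
\[
\begin{array}{l|cccc}
 & g(0) & g(1) & g(2) & \kappa\\ \hline
n=4,\ \alpha\ne2/3 & 0 & 1-\alpha & \alpha & 3\alpha-2\\
n=5 & 0 & 0 & 1 & 1\\
n=6,\ \alpha=2/3 & 0 & 0 & 1/3 & 1/3
\end{array}
\]
In each case $\kappa\ne0$. Let $\eta\in\{-1,+1\}$ be its sign. For
$s,t\in\{0,1\}$ we have
\begin{equation}\label{eq:product}
g(s+t)=g(1)(s+t)+\kappa st .
\end{equation}

We first describe the shape of the election. The candidates are $p$, $q$, a
rotated set $Z$, and a set $I=I^+\cup I^-$ of \emph{items}. Items in $I^+$
have sign $+1$ and items in $I^-$ have sign $-1$. In each vote
$i\in\{1,2\}$, an item is \emph{high}, \emph{low}, or \emph{free}. Let $H_i$
and $L_i$ be the sets of high and low items. Let $\Pi_i$ be a partial order
on the free items together with $p$ and $q$, in which $p\succ q$ and each
item is incomparable with both $p$ and $q$. The votes are
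\begin{align*}
v_i&:\ Z>H_i>\Pi_i>L_i &&(i=1,2),\\
v_3&:\ q>I^+>p>Z>I^-,\\
v_4&:\ p>I^->q>Z>I^+,\\
v_i&:\ p>q>Z>I &&(5\le i\le n),
\end{align*}
except that if $n=4$ and $\alpha<1$, we move $Z$ to the bottom of $v_2$.

If $n\ge5$, then $p$ and $q$ defeat all of $Z$, and the items lose to all of
$Z$. If $n=4$ and $\alpha=1$, then $p$ and $q$ tie with $Z$, earning one
point per contest, and the items lose. If $n=4$ and $\alpha<1$, then $p$
and $q$ defeat $Z$, and the items tie. In each case Lemma~\ref{lem:pad}
applies with $K=\{p,q\}$. So $q$ is the only rival that matters, and by
Lemma~\ref{lem:normal} we may restrict attention to normal completions.

For an item $x$, let $t(x)$ be the number of votes among $v_1,v_2$ in which
$x$ is high or raised. An item of sign $+1$ is above $q$ in $t(x)$ votes and
above $p$ in $t(x)+1$ votes. For sign $-1$ these numbers are exchanged.
Since $p$ defeats $q$, we get
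\begin{equation}\label{eq:delta}
\Delta=-1+\sum_{x\in I^+}g(t(x))-\sum_{x\in I^-}g(t(x)).
\end{equation}

Now let a graph $G=(U,E)$ without isolated vertices and an integer $k$ with
$1\le k\le|E|$ form an instance of the maximum cut problem. We create three
kinds of items.

\emph{Pair items.} For each edge $\{u,v\}$, create two items of sign $\eta$
with labels $(u,u)$ and $(v,v)$, and two items of sign $-\eta$ with labels
$(u,v)$ and $(v,u)$. They are free in both votes. For $i\in\{1,2\}$ and
$u\in U$, the \emph{group} $(i,u)$ consists of the pair items whose label
has $u$ as its $i$th entry.

\emph{Guards.} Let $\lambda=g(1)$ if $g(1)>0$, and let $\lambda=g(2)$
otherwise. Then $\lambda>0$. Let $R=\lfloor4|E|/\lambda\rfloor+1$. For each
group $(i,u)$, create $R$ \emph{upper guards} of sign $-1$ and $R$
\emph{lower guards} of sign $+1$. They are free in $v_i$. In the other
incomplete vote they are low if $g(1)>0$ and high otherwise. In $\Pi_i$,
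the upper guards are above all members of the group, and these are above
all the lower guards. There are no other comparisons between free items.

\emph{Offset items.} These are free in neither vote, so we can prescribe
their values $t(x)$. If $n\le5$, create two items of sign $+1$, with $t=1$
and $t=2$. If $n=6$, create three items of sign $+1$ with $t=2$. They
contribute $1$ in total to~\eqref{eq:delta}. In addition, create $k-1+\tau$
triples, each consisting of one item of sign $-\eta$ with $t=2$ and two
items of sign $\eta$ with $t=1$. Each triple contributes $-|\kappa|$.

Let $\Gamma$ be the total contribution of the pair items and guards, so
that $\Delta=\Gamma-|\kappa|(k-1+\tau)$. We claim that the maximum of
$\Gamma$ is $|\kappa|\mu$, where $\mu$ is the size of a maximum cut of $G$.

The guards of a group contribute $\lambda$ for each raised lower guard and
$-\lambda$ for each raised upper guard. If a lower guard is raised, then so
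are all upper guards. Their total contribution is therefore at most $0$.
Call the group $(i,u)$ \emph{split} if some but not all of its members are
raised in $v_i$. In that event all of its upper guards and none of its lower
guards are raised, and they contribute $-\lambda R<-4|E|$. The pair items
contribute at most $4|E|$. So $\Gamma<0$ whenever some group is split.

Suppose no group is split. Let $s_u\in\{0,1\}$ indicate whether group
$(1,u)$ is raised in $v_1$, and let $t_u\in\{0,1\}$ indicate whether group
$(2,u)$ is raised in $v_2$. Every choice of these bits can be realized with
guard contribution $0$, by raising each group together with all its guards
or not at all. Apply~\eqref{eq:product} to the four items of each edge. The
linear terms cancel, and the pair items contribute
\[
|\kappa|\sum_{\{u,v\}\in E}(s_u-s_v)(t_u-t_v).
\]
The sum is at most the number of edges with $s_u\ne s_v$, and equality
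holds when $t_u=s_u$ for all $u$. This proves the claim.

The maximum of $\Delta$ is thus $|\kappa|(\mu-k+1-\tau)$. For $\tau=0$ it is
positive exactly if $\mu\ge k$, and for $\tau=1$ it is nonnegative exactly
if $\mu\ge k$. In both models, $p$ is a necessary winner if and only if $G$
has no cut with at least $k$ edges.
\end{proof}

Hardness for a given $j$ implies hardness for each larger $j$. Hence
Theorems~\ref{thm:pw3}, \ref{thm:pweasy}, \ref{thm:pw2}, \ref{thm:nweasy},
and~\ref{thm:nwhard} together establish Theorem~\ref{thm:main}.

\section{Maximin Elections}

Necessary maximin winners can be recognized in polynomial time for any
number of voters~\cite{XC}. For possible winners, a constant number of voters
again suffices for hardness.

We use the known fact that two votes can realize any family of
vertex-disjoint stars in which the arcs of each star all enter or all leave
its center (see~\cite{Bac}). Treat each unused candidate as a trivial star,
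and list the stars in opposite orders in the two votes. Within a star,
order the leaves oppositely in the two votes, and put the center first in
both if the arcs leave it, or last in both if they enter it. Every arc then
has margin $2$, and every other pair is tied.

\begin{theorem}
For each even $n\ge12$, $\PW(n,2)$ is NP-complete for maximin elections.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:basic}(b), it suffices to treat $n=12$. We reduce
from CNF satisfiability. The candidates are $p,g_1,g_2,g_3$, two candidates
$y_x$ and $z_x$ for each variable $x$, one candidate for each clause, and one
for each occurrence of a literal in a clause.

Both incomplete votes begin with $g_1>g_2>g_3>p$, above everyone else. If
$o$ is a positive occurrence of $x$ in clause $c$, the first vote has
$y_x\succ o$ and $c\succ z_x$, and the second has $c\succ o$. For a negative
occurrence, the roles of the two votes are exchanged.

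Ten complete votes realize five families of stars. The first family, which
we use twice, has the arcs $z_x\to y_x$ for each $x$, the arcs $o\to c$ for
each occurrence $o$ in a clause $c$, and the arc $g_3\to g_1$. The third is
the single arc $g_3\to g_1$, and the fourth is the single arc $g_2\to g_3$.
The fifth has arcs from $g_1$ to $g_2$, to each $z_x$, to each occurrence,
and, if $\tau=0$, to $p$.

Call $\max_{d\ne c}(N(d,c)-N(c,d))$ the \emph{defeat} of $c$. All defeats are
even, and the winners are the candidates of least defeat. In every
completion, $p$ has defeat $4-2\tau$. So $p$ wins if and only if every other
candidate has defeat at least $4$. This always holds for $g_1,g_2,g_3$, for
each $z_x$, and for each occurrence. The incomplete votes change a margin by
$-2$, $0$, or $2$. Therefore $p$ wins if and only if
(a)~for each $x$, at least one incomplete vote is completed with $z_x$ above
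$y_x$, and
(b)~for each clause $c$, at least one incomplete vote is completed with one
of the occurrences in $c$ above $c$.

Suppose (a) and (b) hold. Make $x$ true exactly if the first vote ranks
$y_x$ above $z_x$. Consider a clause $c$ and an occurrence $o$ of a variable
$x$ as in (b). If $o$ is positive, then it is above $c$ in the first vote.
This vote has $y_x>o>c>z_x$, so $x$ is true. If $o$ is negative, the same
chain appears in the second vote, and (a) shows that $x$ is false. In both
cases $c$ is satisfied.

Conversely, take a satisfying assignment. After $p$, let the first vote list
the $y_x$ of the true variables, the positive occurrences of those
variables, all clauses, all $z_x$, the remaining $y_x$, and the remaining
occurrences. Complete the second vote in the same way, using the false
variables and their negative occurrences. These orders extend the partial
votes and satisfy (a) and (b).
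\end{proof}

\section{Conclusions}

We determined the complexity of recognizing possible and necessary \cop{}
winners for every tie value and every fixed number of voters. Unless
$\mathrm{P}=\mathrm{NP}$, bounding the number of voters makes neither
problem tractable, apart from the small cases listed in
Table~\ref{tab:main}. The tie value affects the answer in only two places:
$\alpha=1$ for possible winners with two voters, and $\alpha=2/3$ for
necessary winners with four voters. For Borda, hardness of the
possible-winner problem begins at two voters. For maximin we showed that
twelve voters suffice, and the least such number remains open. It would also
be interesting to know which of our hardness results persist when each
incomplete vote is a weak order.

\end{document}
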